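# Endomorphisms of hyperelliptic jacobians with doubly transitive Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a separable polynomial of degree $n\ge7$ over a field of characteristic $\ne2$, with doubly transitive Galois group $G$. We prove that the jacobian of $y^2=f(x)$ has geometric endomorphism ring $\mathbf Z$ unless $G$ lies in an explicit list. The groups covered include the solvable groups $\mathrm{AGL}_1(2^d)$. As a statement about principally polarized abelian varieties with prescribed 2-torsion, the result is best possible among all primitive groups. For all but one of the excluded almost simple groups we show that, in characteristic zero, the endomorphism ring has rank at most 2.

## 1. Introduction

Throughout, $K$ is a field of characteristic $\neq2$, $f\in K[x]$ is separable of degree $n$, and $J_f$ is the jacobian of $y^2=f(x)$. We write $\operatorname{End}$ for the ring of endomorphisms over $\overline K$, and $\operatorname{End}^0=\operatorname{End}\otimes\mathbf Q$.

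### Known results

The main theorems of Zarhin's paper [Z3] give $\operatorname{End}(J_f)=\mathbf Z$ in characteristic zero when $\operatorname{Gal}(f)$ is a Mathieu group $M_n$, or contains $\mathrm{PSL}_m(q)$ acting on projective space, with $m\ge3$ and $(m,q)\ne(4,2),(3,4)$. The best further results known to me are as follows.

- $\operatorname{End}(J_f)=\mathbf Z$ for $A_n$ and $S_n$, $n\ge5$, except when $n\le6$ in characteristic 3 [Z1, Z6]. The same holds for the Mathieu groups in every characteristic $\ne2$ [Z7], [Z9, Theorem 1.1].
- It also holds for the families $\mathrm{PSL}_2(2^r)$, $\mathrm{Sz}(2^r)$ and $\mathrm{PSU}_3(2^r)$ [Z2, Z4, Z5].
- For $\mathrm{PSL}_m(q)$ with $q$ odd and $m\ge3$, either $\operatorname{End}(J_f)=\mathbf Z$, or $m$ is odd and $J_f$ is supersingular [Z8]. Further results in positive characteristic are in [Z7].
- For $\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod8$, in characteristic zero, Elkin and Zarhin [EZ] show that $\operatorname{End}^0(J_f)$ is $\mathbf Q$ or a quadratic field, or else $J_f$ is isogenous to a power of a CM elliptic curve. They exclude the last alternative over certain ground fields.
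- Goodman [G] restricts $\operatorname{End}(J_f)$ for some small groups, including Frobenius groups of odd degree.

### New results

Let $\Omega$ be a set of $n\ge7$ points, and put $g=\lfloor (n-1)/2\rfloor$. Let $V$ be the space of even-weight vectors in $\mathbf F_2^\Omega$, taken modulo the all-one vector if $n$ is even. The dot product $\langle\,,\rangle$ makes $V$ a symplectic space of dimension $2g$, on which $\operatorname{Sym}(\Omega)$ acts faithfully.

For $G\le\operatorname{Sym}(\Omega)$, we say that a principally polarized abelian variety $X/K$ has **type $G$** if some symplectic isomorphism $X[2]\cong V$ identifies the image of $\operatorname{Gal}_K$ with $G$. It is classical that $J_f$ has type $\operatorname{Gal}(f)$.

Call a doubly transitive group $G$ **exceptional** in the following cases.

- **(E1)** $n$ is odd and $G$ is affine.
- **(E2)** $n=q+1$ with $q$ odd, and $\mathrm{PSL}_2(q)\le G\le\mathrm{P\Gamma L}_2(q)$.
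- **(E3)** The socle of $G$ is one of:
  - $\mathrm{PSU}_3(q)$ with $q$ odd, or ${}^2G_2(q)$ with $q\ge27$, where $n=q^3+1$;
  - $\mathrm{Sp}_{2d}(2)$ with $d\ge3$, where $n=2^{d-1}(2^d\pm1)$;
  - $HS$ with $n=176$, or $Co_3$ with $n=276$.
- **(E4)** $G=\mathrm{P\Gamma L}_2(8)$ with $n=28$, or $G\le\mathbf F_2^d\rtimes\mathrm{Sp}_d(2)$ with $n=2^d$.

**Theorem A.** *Let $G$ be doubly transitive of degree $n\ge7$ and not exceptional. Then every $X$ of type $G$, in any characteristic $\ne2$, has $\operatorname{End}(X)=\mathbf Z$. In particular, $\operatorname{End}(J_f)=\mathbf Z$ whenever $\operatorname{Gal}(f)\supseteq G$.*

This contains the main theorems of [Z3] and removes their restrictions on the characteristic and on $(m,q)$. To my knowledge all the affine cases are new, even over $\mathbf Q$. For example:

**Corollary.** *If $n=2^d\ge8$ and $\operatorname{Gal}(f)\supseteq\mathrm{AGL}_1(2^d)$, then $\operatorname{End}(J_f)=\mathbf Z$.*

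This group is solvable, and its order $n(n-1)$ is the least possible for a doubly transitive group.

**Theorem B.**

1. *Let $\operatorname{char}K=0$ and let $\operatorname{Gal}(f)$ be as in (E2). If $q\equiv3\pmod4$, then $\operatorname{End}^0(J_f)$ is $\mathbf Q$ or an imaginary quadratic field, so $J_f$ is absolutely simple. If $q\equiv1\pmod 4$, it is $\mathbf Q$, a real quadratic field, or $\mathbf Q\times\mathbf Q$.*
2. *Let $\operatorname{char}K=0$ and let $\operatorname{Gal}(f)$ be as in (E3). Then either $\operatorname{End}(J_f)=\mathbf Z$, or $J_f$ is $K$-isogenous to a product of two abelian varieties of different dimensions, each with endomorphism ring $\mathbf Z$.*
3. *In any characteristic $\ne2$, if $\operatorname{Gal}(f)$ is as in (E3) and $J_f$ is absolutely simple, then $\operatorname{End}(J_f)=\mathbf Z$.*

Part 1 treats all odd $q\ge7$, and it eliminates the CM alternative of [EZ] over every field of characteristic zero.

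**Theorem C.** *Let $G$ be a primitive group of degree $n\ge7$ not covered by Theorem A. Then some $X$ of type $G$ has $\operatorname{End}(X)\ne\mathbf Z$. In cases (E1) and (E2) one can take $X=J_f$, in positive characteristic.*

Theorems A and C thus determine exactly which primitive types force $\operatorname{End}(X)=\mathbf Z$ in all characteristics $\neq 2$. The other examples in Theorem C are not claimed to be jacobians. I do not know whether the alternatives to $\mathbf Z$ in Theorem B occur.

The use of minimal covers and projective representations comes from [Z3] and Feit–Tits [FT], and the reduction of the supersingular case to a finite group comes from [Z6]. We add a count of invariant two-graphs, a divisibility argument for affine groups, an obstruction to lifting involutions, and Torelli's theorem. We use the classification of doubly transitive groups.

## 2. The commutant of $V$

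A doubly transitive group of degree $n\ge7$ is affine, or is $\mathrm{P\Gamma L}_2(8)$ of degree 28, or has a doubly transitive simple socle $S$ [C, §§7.3–7.4]. The possible $S$ are the socles in (E2) and (E3), together with the following non-exceptional groups:

- $A_n$, the five Mathieu groups $M_n$, and $M_{11}$ on 12 points;
- $\mathrm{PSL}_m(q)$, $m\ge3$, on projective space;
- $\mathrm{PSL}_2(11)$ on 11 points and $A_7$ on 15 points;
- for $q$ even, $\mathrm{PSL}_2(q)$ ($q\ge8$), $\mathrm{Sz}(q)$ ($q\ge8$) and $\mathrm{PSU}_3(q)$ ($q\ge4$), of degrees $q+1$, $q^2+1$ and $q^3+1$. We call these the *even rank one groups*.

For $H\le\operatorname{Sym}(\Omega)$ put $c(H)=\dim\operatorname{End}_H(V)$. This is also the dimension of the space of $H$-invariant bilinear forms on $V$.

Let $e_{xy}\in V$ be the class of $e_x+e_y$. To a bilinear form $b$ attach the function $t(x,y,z)=b(e_{xy},e_{yz})$. It determines $b$, and bilinearity gives
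$$t(y,z,w)+t(x,z,w)+t(x,y,w)+t(x,y,z)=0.\tag{1}$$
If $b$ is invariant under a doubly transitive group, then $\kappa=b(e_{xy},e_{xy})$ is independent of $x\ne y$, and for distinct $x,y,z$,
$$t(y,x,z)=t(x,z,y)=t(x,y,z)+\kappa.\tag{2}$$
When $\kappa=0$, $t$ is a function on 3-subsets satisfying (1), that is, a *two-graph*. The two constant two-graphs correspond to $b=0$ and $b=\langle\,,\rangle$.

**Lemma 2.1.** *Suppose $b$ is invariant under a doubly transitive group and is not a multiple of $\langle\,,\rangle$. Then for $x\neq y$, the function $t(x,y,\cdot)$ takes each value at least $n/3$ times on $\Omega\setminus\{x,y\}$.*

*Proof.* If $\kappa=1$, an element interchanging $x$ and $y$ carries $t(x,y,\cdot)$ to $1+t(x,y,\cdot)$. So each value is taken $(n-2)/2\ge n/3$ times.

If $\kappa=0$, every pair lies in the same number $k$ of triples with $t=1$. Choose such a triple $\{x,y,z\}$. By (1), every other point forms such a triple with two of $x,y,z$. Hence $3(k-1)\ge n-3$. For the value 0, apply this to $b+\langle\,,\rangle$. ∎

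**Lemma 2.2.** *For a doubly transitive simple group $S$ we have $c(S)\le2$, and $c(S)=1$ if $S$ is not exceptional. Also $c(\mathrm{ASL}_m(q))=1$ for $m\ge3$.*

*Proof.* If $n$ is odd, then $\mathbf F_2^\Omega=\mathbf F_2\oplus V$ has a two-dimensional commutant, so $c=1$. Lemma 2.1 gives $c=1$ for triply transitive groups. (These two facts are due to Klemm [K].) Lemma 2.1 also gives $c=1$ for $\mathrm{PSL}_m(q)$ and $\mathrm{ASL}_m(q)$ with $m\ge3$: the stabilizer of $x,y$ is transitive off the line $xy$, and that line has fewer than $n/3$ other points. This covers all non-exceptional $S$.

By Lemma 2.1, the map $b\mapsto t(x,y,\cdot)$ embeds the invariant forms in the $S_{xy}$-invariant functions on $\Omega\setminus\{x,y\}$. For $\mathrm{PSL}_2(q)$, $\mathrm{Sp}_{2d}(2)$ and $Co_3$, the group $S_{xy}$ has two orbits on this set. For $HS$ it has three, of sizes $12,72,90$, and Lemma 2.1 excludes the indicator function of the smallest. So $c\le2$ in these cases.

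For $\mathrm{PSU}_3(q)$ and ${}^2G_2(q)$, $q$ odd, we argue as in Taylor's work [T1]. Some involution fixes a point, so $\kappa=0$ by (2). A two-graph can be written as $(-1)^{t(x,y,z)}=\Sigma_{xy}\Sigma_{yz}\Sigma_{zx}$, where $\Sigma$ is symmetric with zero diagonal and other entries $\pm1$. The matrix $\Sigma$ is unique up to conjugation by diagonal sign matrices.

If $t$ is invariant, the signed permutation matrices lying over $S$ and commuting with $\Sigma$ form a central extension of $S$ by $\pm1$. It splits, since $S$ is perfect and its Schur multiplier has odd order. So $\Sigma$ commutes with a signed permutation representation induced from a character $S_x\to\{\pm1\}$. There are only two such characters, because $S_x$ is cyclic modulo a normal subgroup of odd order. Given the representation, double transitivity determines $\Sigma$ from one off-diagonal entry. Thus there are at most four invariant two-graphs, and $c\le2$. ∎

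**Lemma 2.3.** *Let $\Omega=T=\mathbf F_2^d$, $d\ge3$, with $T$ acting by translations.*

1. *$c(T)<2^{d+1}$.*
2. *If $G=T\rtimes G_0$ is doubly transitive and $G_0$ has a normal subgroup $Z\ne1$ of odd order, then $c(G)=1$.*

*Proof.* If $b$ is $T$-invariant, then by (1) the function $\varphi(u,v)=t(0,u,u+v)$ is a normalized 2-cocycle on $T$, and it determines $b$. The normalized coboundaries form a space of dimension $2^d-1-d$. The map $\varphi\mapsto\varphi(u,u)$ identifies $H^2(T,\mathbf F_2)$ with the space of quadratic forms on $T$. Hence
$$c(T)\le2^d-1-d+d(d+1)/2<2^{d+1}.$$

Now let $b$ be $G$-invariant. Then $\varphi(u,u)=\kappa$ for all $u\ne0$. A quadratic form in at least three variables over $\mathbf F_2$ has a nontrivial zero, so $\kappa=0$. Therefore $\varphi(u,v)=Q(u)+Q(v)+Q(u+v)$ for some function $Q$ with $Q(0)=0$.

These functions $Q$ form a $G_0$-stable coset of the dual space $T^*$. By averaging, $Z$ fixes one of them. It fixes only one, because $(T^*)^Z$ is a proper submodule of the simple $G_0$-module $T^*$. This $Q$ is therefore $G_0$-invariant, hence constant on $T\setminus\{0\}$. So there are at most two invariant forms. ∎

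## 3. The 2-adic representation

Let $X$ have type $G$. Extending $K$ replaces $G$ by any chosen subgroup and does not change $\operatorname{End}(X)$. Put
$$E=\overline{\mathbf Q}_2,\qquad \Lambda=T_2X,\qquad W=\Lambda\otimes E,\qquad D=\operatorname{End}(X)\otimes E\subseteq\operatorname{End}_E(W).$$
The algebra $D$ is semisimple and stable under the adjoint $\dagger$ for the Weil pairing. The Galois image in $\mathrm{GSp}(\Lambda)$ normalizes $D$. Its action on $D$ has finite image and commutes with $\dagger$.

By compactness and Zorn's lemma, the Galois image has a closed subgroup $\mathcal G$ that is minimal among those mapping onto $G$. The kernel $N$ of $\mathcal G\to G$ is a pro-2 group. We use three standard facts.

**(F1)** By minimality, an open subgroup of index $m>1$ in $\mathcal G$ maps onto a proper subgroup of $G$, of index dividing $m$. In every finite quotient of $\mathcal G$, the image of $N$ lies in the Frattini subgroup. If $G$ is perfect, then $\mathcal G$ is topologically perfect, and so $\mathcal G\subseteq\mathrm{Sp}(\Lambda)$.

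**(F2)** If $\mathcal H\le\mathcal G$ has image $H$, then $\dim\operatorname{End}_{\mathcal H}(W)\le c(H)$. Indeed, $\operatorname{End}_{\mathcal H}(\Lambda)/2$ embeds in $\operatorname{End}_H(V)$.

**(F3)** A subgroup of odd order in $G$ lifts to $\mathcal G$, by Schur–Zassenhaus. Its character on $W$ is given by the Brauer character of $V$:
$$\beta(s)=\operatorname{fix}(s)-(n-2g).$$

If $\mathcal G$ fixes the central idempotents of $D$, we can write
$$W=\bigoplus_iA_i\otimes B_i,\qquad D=\prod_i\operatorname{End}(A_i).\tag{3}$$
Then $\mathcal G$ acts projectively on each $A_i$ and $B_i$, with finite image on $A_i$. These actions are defined over a finite extension of $\mathbf Q_2$.

For a nonabelian simple group $S$, let $d_2(S)$ be the least degree of a nontrivial projective representation over $\overline{\mathbf F}_2$.

**Lemma 3.1.** *If $G=S$ is nonabelian simple, then every nontrivial continuous projective representation of $\mathcal G$ over a finite extension of $\mathbf Q_2$ has degree at least $d_2(S)$.*

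*Proof.* After a finite extension of scalars, the compact image is conjugate into $\mathrm{PGL}_m(\mathcal O)$, where $\mathcal O$ is the ring of integers. It is perfect and nontrivial, so it is not a pro-2 group. Its reduction is therefore a nontrivial perfect group, and the reduced representation has a composition factor of dimension $>1$. The normal pro-2 subgroup $N$ acts on this factor by scalars. We obtain a nontrivial projective representation of $S$ of degree at most $m$. ∎

The next lemma is the classical argument underlying [FT].

**Lemma 3.2.** *Let $\mathcal G\to\mathrm{PGL}(A)$ be irreducible with finite image, and let $\Delta\subset\mathrm{SL}(A)$ be the preimage of that image. Assume that every abelian normal subgroup of $\Delta$ is scalar. Let $M\subset\mathrm{PGL}(A)$ be the image of a normal pro-2 subgroup of $\mathcal G$, and let $P\subseteq\Delta$ be its preimage.*

1. *$M\cong\mathbf F_2^{2k}$ for some $k\ge0$. Commutators define a symplectic form on $M$, and no nonzero $\mathcal G$-stable subspace is totally isotropic. The group $P$ spans a matrix algebra of degree $2^k$, so $2^k$ divides $\dim A$.*
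2. *Suppose $G=S$ is nonabelian simple and $M$ is the image of $N$. If $k=0$, then $A$ is a projective representation of $S$. If $k>0$, then $S$ embeds in $\mathrm{Sp}_{2k}(2)$.*

*Proof.* The group $P$ is nilpotent and its centre is scalar. If its class were $c\ge3$, the term $\gamma_{c-1}(P)$ of its lower central series would be abelian, normal and noncentral. So $M$ is abelian, and its commutator pairing is nondegenerate.

A stable isotropic subgroup of $M$ has abelian normal preimage, so it is trivial. If $M$ had exponent $2^e$ with $e\ge2$, its $2^{e-1}$-th powers would form a nontrivial such subgroup. Hence $M$ is elementary abelian. The span of $P$ is a twisted group algebra of $M$ with trivial centre, so it is a matrix algebra. This proves 1.

In 2, $N$ acts trivially on the abelian group $M$, so $S$ acts on $M$. If $k>0$ this action is nontrivial, since no line is stable. ∎

## 4. Simple groups

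In this section $G=S$ is any doubly transitive simple group of degree $n\ge7$, exceptional or not. We use the following published data.

**(T1)** Every proper subgroup of $S$ has index $>g$, with two exceptions: $A_6<A_7$ when $n=15$ (index $7=g$), and $A_7<\mathrm{PSU}_3(5)$ (index 50, with $g=62$). See [KL, §5.2] and [At].

**(T2)** The following lower bounds for $d_2(S)$ hold [KL, §5.3], [J].

| $S$ | lower bound |
|---|---|
| $A_7$, $A_8$ | $4$ |
| $A_n$, $n\ge9$ | $n-2$ |
| $\mathrm{PSL}_2(q)$, $q\ge7$ odd | $(q-1)/2$, or $3$ if $q=9$ |
| $\mathrm{PSL}_m(q)$, $m\ge3$, $q$ odd | $q^{m-1}-1$ |
| $\mathrm{PSU}_3(q)$, ${}^2G_2(q)$, $q$ odd | $q(q-1)$ |
| Mathieu groups | $6$ |
| $HS$, $Co_3$ | $20$ |

For these groups $d_2(S)^2>2g$ in each of the actions considered.

**(T3)** Let $a>1$ be the degree of an irreducible projective representation in characteristic zero.

- For $\mathrm{PSL}_m(q)$ with $m\ge3$ we have $a\ge q^{m-1}-1$, except for $\mathrm{PSL}_3(4)$, where $a\ge6$ [TZ].
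- For $\mathrm{Sp}_{2d}(2)$ with $d\ge3$ we have $a\ge(2^d-1)(2^d-2)/6$ [TZ].
- For an even rank one group, if $a$ is a power of 2 then $a=n-1$ [MZ].

**(T4)** For $S=\mathrm{Sp}_{2d}(2)$, $d\ge3$, we have $d_2(S)=2d$. The natural module is the only nontrivial simple $\mathbf F_2S$-module of dimension at most $4d-6$ [KL, §5.4].

**Lemma 4.1.** *If $\mathcal G$ permutes the summands of an orthogonal decomposition of $W$, then it fixes each summand. Consequently $\mathcal G$ fixes the central idempotents of $D$.*

*Proof.* The summands are symplectic, so there are at most $g$ of them. By (F1) and (T1), a nontrivial orbit can occur only for $A_7$ or $\mathrm{PSU}_3(5)$. It then consists of 7, respectively 50, summands of dimension 2, and their stabilizers map onto $A_6$, respectively $A_7$.

Neither $A_6$ nor $A_7$ has a nontrivial representation of degree $\le2$ in characteristic 2. So the semisimplified reduction of such a summand is trivial, and elements of odd order in its stabilizer act trivially on it.

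Let $P\subset\mathcal G$ lift a Sylow 5-subgroup of $S$. Each $P$-orbit of these summands contributes 2 to $\dim W^P$. Thus $\dim W^P\ge6$, respectively $\dim W^P\ge2$. But $P$ has three, respectively two, orbits on $\Omega$. So (F3) gives $\dim W^P=2$, respectively $0$, a contradiction.

The $\dagger$-orbits of primitive central idempotents of $D$ define an orthogonal decomposition. So $\mathcal G$ preserves each such orbit. An orbit has at most two elements and $\mathcal G$ is perfect, so it is fixed pointwise. ∎

**Lemma 4.2.** *In (3), for each $i$, either $\dim A_i=1$ or $\dim B_i=1$.*

*Proof.* Drop the index, and suppose that $a=\dim A$ and $b=\dim B$ both exceed 1. By (F2) and Lemma 2.2, the commutant of $\mathcal G$ has dimension at most 2. So it contains neither $\operatorname{End}(A)$ nor $\operatorname{End}(B)$, and both projective actions are nontrivial. Lemma 3.1 gives $a,b\ge d_2(S)$. Since $ab\le2g$, this excludes the groups in (T2).

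For the remaining groups, (T1) has no exceptions, and $a\le g$. The hypothesis of Lemma 3.2 therefore holds for every irreducible constituent of $A$: the weight spaces of an abelian normal subgroup form one orbit of size at most $g$, so there is only one by (F1). We apply that lemma to the image $M\cong\mathbf F_2^{2k}$ of $N$.

In the first two cases below $c(S)=1$, so $A$ is irreducible and $ab=2g$.

*Even rank one groups.* Here $2g=2^e$ with $e\ge3$, and $k<e$. If $e>3$, Zsigmondy's theorem gives a prime modulo which 2 has order $2e$. This prime divides $n=2^e+1$, hence $|S|$, but it does not divide $|\mathrm{Sp}_{2k}(2)|$. If $e=3$, then $S=\mathrm{PSL}_2(8)$ and the prime 7 divides $|S|$ but not $|\mathrm{Sp}_{2k}(2)|$. Hence $k=0$. Now $a$ is a power of 2 with $1<a<n-1$, contrary to (T3).

*$\mathrm{PSL}_m(q)$ with $m\ge3$ and $q=2^e$.* The 2-part of $2g=q(q^{m-1}-1)/(q-1)$ is $q$, so $k\le e$. If $q\ne4$, take a prime modulo which 2 has order $3e$. If $q=4$, take the prime 7. This prime divides $|S|$ but not $|\mathrm{Sp}_{2e}(2)|$, so $k=0$.

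Also $b\ge d_2(S)\geq3$, because $S$ has nonabelian Sylow 2-subgroups and so does not embed in $\mathrm{PGL}_2(\overline{\mathbf F}_2)$. By (T3), $ab\ge3(q^{m-1}-1)>2g$ unless $S=\mathrm{PSL}_3(4)$. In that case $ab=20$ with $a\ge6$ and $b\ge3$, which is also impossible.

*$\mathrm{Sp}_{2d}(2)$.* Here $g$ is odd and $b\ge2d\ge6$. Since $\mathcal G$ is perfect, $A$ has an irreducible constituent $A'$ of dimension $a'>1$. It is cut out by a primitive idempotent $e$ of $D^{\mathcal G}$, an algebra isomorphic to $E$ or $E\times E$. Apply Lemma 3.2 to $A'$. If $k=0$, then (T3) gives
$$a'b\ge(2^d-1)(2^d-2)>2^{d-1}(2^d+1)-2\ge2g.$$
So $k>0$, and $a'$ is even.

If $e^\dagger\ne e$, then $e^\dagger=1-e$, and $a'b=\dim eW=g$ would be odd. Thus $\dagger$ preserves $eDe=\operatorname{End}(A')$. On this algebra it is the adjoint for a nondegenerate bilinear form on $A'$, which $\mathcal G$ preserves up to scalars. Each element of $M$ lifts to an isometry of $A'$, uniquely up to sign, and the lift has square $\pm1$. These squares define an $S$-invariant quadratic form on $M$, whose polarization is the commutator form.

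A simple submodule of $M$ is nondegenerate by Lemma 3.2, hence nontrivial. From $6\cdot2^k\le2g<2^{2d}$ we get $\dim M\le4d-6$. By (T4), the submodule is the natural module. But $S$ is transitive on its nonzero vectors, so it preserves no nonzero quadratic form there. This is a contradiction. ∎

The following lemma will exclude supersingularity.

**Lemma 4.3.** *Let $\tau\in\mathrm{Sp}(\Lambda)$ satisfy $\tau^2=\pm1$ and reduce to an involution $\sigma\in\operatorname{Sym}(\Omega)$ that has a fixed point. Then $\tau^2=-1$, and $\sigma$ has at most two fixed points.*

*Proof.* If $\tau^2=1$, then $\langle v,\tau v\rangle=\langle\tau v,v\rangle=-\langle v,\tau v\rangle$, so $\langle v,\tau v\rangle=0$ for all $v\in\Lambda$. But if $\sigma$ fixes $z$ and interchanges $x$ and $y$, then $\langle e_{xz},\sigma e_{xz}\rangle=1$ in $V$.

Hence $\tau^2=-1$, and $\Lambda$ is free over the discrete valuation ring $\mathbf Z_2[\tau]\cong\mathbf Z_2[i]$. So $1+\sigma$ has rank $g$ on $V$. This rank is at most the number of 2-cycles of $\sigma$. Therefore $\operatorname{fix}(\sigma)\le n-2g\le2$. ∎

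**Proof of Theorem A for non-affine $G$.** Replace $G$ by its socle $S$. Since $c(S)=1$, (3) has a single summand. By Lemma 4.2, either $D=E$, as required, or $D=\operatorname{End}(W)$. Assume the latter.

Then $\mathcal G\subseteq\mathrm{Sp}(\Lambda)$ has finite projective image, so it is finite. By Minkowski's lemma, the finite group $N\subset1+2\operatorname{End}(\Lambda)$ has exponent at most 2. Its weight spaces are mutually orthogonal and are permuted by $\mathcal G$. By Lemma 4.1 and (F2) there is only one, so $N\subseteq\{\pm1\}$. Lemma 4.3 now shows that no involution of $S$ fixes three points.

This excludes the following groups:

- $A_n$, using a double transposition;
- $\mathrm{PSL}_m(q)$ with $m\ge3$, using a transvection if $q$ is even and $\operatorname{diag}(-1,-1,1,\dots,1)$ if $q$ is odd;
- $M_{11},M_{12},M_{22},M_{23},M_{24}$, which have involutions with $3,4,6,7,8$ fixed points respectively;
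- $M_{11}$ on 12 points, $\mathrm{PSL}_2(11)$ on 11 points and $A_7$ on 15 points, which have involutions with $4,3,3$ fixed points respectively [At].

Only the even rank one groups remain. For them $n$ is odd, so every involution has a fixed point. By Lemma 4.3, $-1$ is the only involution of $\mathcal G$. A Sylow 2-subgroup of $\mathcal G$ is then cyclic or generalized quaternion. So a Sylow 2-subgroup of $S$ has a cyclic subgroup of index at most 2. But it is elementary abelian of order $\ge8$, or has exponent 4 and order $\ge64$. This is a contradiction. ∎

## 5. Affine groups

Let $G=T\rtimes G_0$ be affine and not exceptional. Then $T=\mathbf F_2^d$ with $d\ge3$, the group $G_0$ is transitive on $T\setminus\{0\}$, and $G_0$ preserves no symplectic form on $T$.

**Lemma 5.1.** *$G_0$ has a subgroup, transitive on $T\setminus\{0\}$, of one of the following kinds:*

- **(I)** *a group with a cyclic normal subgroup $Z\ne1$ of order dividing $2^d-1$;*
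- **(II)** *$\mathrm{SL}_m(q)$ with trivial centre, where $m\ge3$, $q\ge4$ and $q^m=2^d$;*
- **(III)** *$A_7$, with $d=4$.*

*Proof.* By Hering's theorem [L, Appendix 1], one of the following holds: $G_0\le\Gamma\mathrm L_1(2^d)$; or $G_0=A_7$ with $d=4$; or $G_0$ has a normal subgroup $L$, acting naturally, among $\mathrm{SL}_m(q)$ ($m\ge3$), $\mathrm{Sp}_{2m}(q)$ ($m\ge1$), $G_2(q)'$ and $\mathrm{Sp}_4(2)'$.

In the first case take $Z=G_0\cap\mathrm{GL}_1(2^d)$, which is nontrivial because $|G_0|\ge2^d-1>d$. The group $\mathrm{SL}_m(2)$ contains a Singer cycle, which is of kind (I). For $q\ge4$ and $m\geq3$, the group $\mathrm{SL}_m(q)$ is of kind (I) or (II).

In the other cases $L$ is absolutely irreducible over $\mathbf F_q$ and preserves an $\mathbf F_q$-symplectic form $\psi$, unique up to a scalar. So $G_0$ consists of semilinear similarities of $\psi$, and it acts semilinearly on the $\mathbf F_q$-line of forms $\operatorname{Tr}_{\mathbf F_q/\mathbf F_2}(c\psi)$. By assumption it fixes no nonzero vector of this line. By Hilbert's Theorem 90, some element of $G_0$ therefore acts on the line linearly and nontrivially.

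Since $q$ is even, that element has the form $\lambda s$, where $\lambda\in\mathbf F_q^\times\setminus\{1\}$ and $s\in\mathrm{Sp}(\psi)$ normalizes $L$. In particular $q>2$. So $L$ is either $\mathrm{Sp}(\psi)$ or the maximal subgroup $G_2(q)$ of $\mathrm{Sp}_6(q)$ [BHR]. In both cases $s\in L$, so $\lambda\in G_0$. Take $Z=G_0\cap\mathbf F_q^\times$. ∎

**Proof of Theorem A for affine $G$.** Replace $G_0$ by a subgroup as in Lemma 5.1. In case (III), pass to the point stabilizer $A_7$. The even-weight vectors supported on the other 15 points map isometrically onto $V$, so §4 applies.

In cases (I) and (II) we have $c(G)=1$ by Lemmas 2.2 and 2.3. The number $2g=2^d-2$ is coprime to $2^d-1$ and is not divisible by 4.

*Step 1. A subgroup $H\le G$ of index dividing $2g$ equals $T\rtimes H_0$, with $H_0$ transitive on $T\setminus\{0\}$.*

The image $H_0$ of $H$ in $G_0$ has index coprime to $2^d-1$, so it is transitive. The subgroup $H\cap T$ is $H_0$-stable and has index at most 2 in $T$. Hence it equals $T$.

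*Step 2. A commutative semisimple subalgebra of $\operatorname{End}(W)$ that is stable under $\mathcal G$ and $\dagger$ consists of scalars.*

By (F2), $\mathcal G$ permutes its primitive idempotents transitively. So their number $r$ divides $2g$.

In case (I), let $H$ be the image of the stabilizer of one idempotent. By Step 1, $H=T\rtimes H_0$ is doubly transitive. Also $Z\subseteq H_0$, since $Z$ is normal and $|Z|$ is coprime to $[G_0:H_0]$. Lemma 2.3 gives $c(H)=1$, so the idempotent is 1 by (F2).

In case (II), the $\dagger$-orbits of idempotents decompose $W$ into $r'$ symplectic summands of equal dimension. So $r'$ divides the odd number $g$. By Step 1, the stabilizer of a summand has image $T\rtimes H_0$, with $H_0$ irreducible and of odd index in $\mathrm{SL}_m(q)$. By Tits' lemma [S, (1.6)], a proper subgroup of $\mathrm{SL}_m(q)$ containing a Sylow 2-subgroup lies in a proper parabolic subgroup. Hence $H_0=G_0$, and $r'=1$ by (F1). Thus $r\le2$. As $\mathcal G$ is perfect, $r=1$.

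*Step 3. The preimage $\mathcal T\subseteq\mathcal G$ of $T$ commutes with $D$.*

Step 2, applied to the centre of $D$, gives $W=A\otimes B$ and $D=\operatorname{End}(A)$. By (F2), $A$ is irreducible. Put $a=\dim A$, a divisor of $2g$.

Let $\Delta\subset\mathrm{SL}(A)$ be as in Lemma 3.2. Conjugation by $\delta\in\Delta$ commutes with $\dagger$ on $D$, so $\delta^\dagger$ is a scalar multiple of $\delta^{-1}$. Step 2 therefore applies to the span of any abelian normal subgroup of $\Delta$, and the hypothesis of Lemma 3.2 holds.

Apply that lemma to the image of $\mathcal T$. Since $2^k$ divides $2g$, we have $k\le1$. Suppose $k=1$. Conjugation on the algebra $\mathrm M_2(E)$ spanned by $P$ gives a map $\mathcal G\to\mathrm{PGL}_2(E)$ that sends $\mathcal T$ onto a Klein four-group. The image of $\mathcal G$ normalizes this four-group and acts irreducibly on it, so it is $A_4$ or $S_4$.

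Both groups have trivial Frattini subgroup, so $N$ maps trivially by (F1). The four-group is then a quotient of the simple $G$-module $T$. This is impossible, as $|T|\ge8$. Hence $k=0$, as claimed.

*Step 4. $a=1$.*

By Step 3, $A$ is an irreducible projective representation of $G_0$.

In case (I), the preimage in $\Delta$ of the image of $Z$ is normal and is cyclic modulo scalars. So it is abelian, hence scalar. Take $z\in Z$ of prime order $\ell$, and lift it to $\mathcal G$ by (F3). The lift commutes with $D=\operatorname{End}(A)$, so $a$ divides the multiplicity of each of its eigenvalues on $W$.

Since $\langle z\rangle$ is normal in $G_0$, the element $z$ fixes only $0\in T$. By (F3), each nontrivial $\ell$-th root of unity has multiplicity $(n-1)/\ell$, and 1 has multiplicity $(n-1)/\ell-1$. Hence $a=1$.

In case (II), Step 3, (F2) and Lemma 2.3 give $a^2\le c(T)<2q^m$. Here $(m,q)\ne(3,4)$, because the centre is trivial. If $a>1$, then (T3) gives $a^2\ge(q^{m-1}-1)^2>2q^m$, as $q\ge4$ and $m\ge3$. So again $a=1$.

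Thus $D=E$, and $\operatorname{End}(X)=\mathbf Z$. ∎

## 6. Proof of Theorem B

Put $X=J_f$, and extend $K$ so that $\operatorname{Gal}(f)$ equals its socle $S$. Let $F$ be the centre of $\operatorname{End}^0(X)$. Lemmas 2.2 and 4.1, with (F2), give $\dim_{\mathbf Q} F\le2$.

### The centre

The arguments here apply in every characteristic $\ne2$. Suppose $\dim_{\mathbf Q} F=2$, and let $W=W_1\oplus W_2$ be the decomposition (3). The semisimplified reduction of $W_i$ is an $S$-module. Call its Brauer character $\beta_i$, so that $\beta=\beta_1+\beta_2$. If $F$ is a field, then $\dim W_i=g$, since endomorphisms have rational characteristic polynomials.

*Suppose $F$ is imaginary quadratic.* Then $\dagger$ is nontrivial on $F$, so $W_2\cong W_1^*$. If $s\in S$ has odd order and is conjugate to $s^{-1}$, then $\beta(s)=2\beta_1(s)$. So $\operatorname{fix}(s)$ is even. The following elements violate this.

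- In $\mathrm{PSL}_2(q)$ with $q\equiv1\pmod4$, in $\mathrm{PSU}_3(q)$ and in ${}^2G_2(q)$, take a nontrivial central element of a Sylow $p$-subgroup, where $p\mid q$. It is inverted by an element of the torus and fixes exactly one point.
- For $\mathrm{Sp}_{2d}(2)$, the set $\Omega$ consists of the quadratic forms of a given sign $\epsilon$ polarizing to the symplectic form. Take an element of order $2^d-\epsilon$ in the dihedral group $\mathrm O^\epsilon_2(2^d)\le\mathrm O^\epsilon_{2d}(2)$. It fixes no nonzero linear functional, so it fixes exactly one form.
- Each of $HS$ and $Co_3$ has a single class of elements of order 7, with 1 and 3 fixed points respectively [At].

So $F$ can be imaginary quadratic only for $\mathrm{PSL}_2(q)$ with $q\equiv3\pmod4$.

*Suppose $F$ is real quadratic or $\mathbf Q\times\mathbf Q$.* Then $\dagger$ is trivial on $F$, so each $W_i$ is symplectic and has even dimension.

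For $\mathrm{PSL}_2(q)$ and $\mathrm{PSU}_3(q)$, let $P$ be a Sylow $p$-subgroup. Then $\beta|_P$ is the regular character minus the trivial character, and each $\beta_i|_P$ is $N_S(P)$-invariant.

For $\mathrm{PSL}_2(q)$, the nontrivial characters of $P$ form two orbits of size $g$. So $\dim W_i=g$. Hence $g$ is even, that is, $q\equiv1\pmod4$.

In case (E3) we claim that $\dim W_i\ne g$. Unless $S=\mathrm{PSU}_3(q)$, we have $4\mid n$, so $g$ is odd and the claim is clear. For $\mathrm{PSU}_3(q)$, the group $N_S(P)$ is transitive on the $q-1$ nontrivial characters of $Z(P)$. Its orbits on the nontrivial characters of $P/Z(P)$ have size $(q^2-1)/\gcd(3,q+1)$. So $q-1$ divides $\dim W_i$, whereas it does not divide $g=(q-1)(q^2+q+1)/2$. This proves the claim.

Thus in case (E3), either $F=\mathbf Q$, or $F=\mathbf Q\times\mathbf Q$ and $X$ has two isotypic components of different dimensions. Such components cannot be interchanged by Galois conjugation, so they are defined over the original field $K$.

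If $X$ is absolutely simple in case (E3), then $F=\mathbf Q$, and Lemma 4.2 gives $\dim\operatorname{End}^0(X)\in\{1,4g^2\}$. A central division algebra over $\mathbf Q$ with a positive involution has dimension at most 4. This proves part 3.

### Commutativity in characteristic zero

Parts 1 and 2 follow once we show that $\operatorname{End}^0(X)=F$. Suppose not. By Lemma 4.2, some $B_i$ has dimension 1.

If the corresponding simple factor of $\operatorname{End}^0(X)$ had centre $\mathbf Q$, an abelian subvariety $Y\neq0$ would satisfy $\dim\operatorname{End}^0(Y)=4(\dim Y)^2$. This is impossible in characteristic zero. So $F$ is a quadratic field and $\dim_F\operatorname{End}^0(X)=g^2$. Comparing dimensions, we get
$$\operatorname{End}^0(X)\otimes\mathbf Q_\ell=\operatorname{End}_{F\otimes\mathbf Q_\ell}(V_\ell X)\qquad\text{for every prime }\ell.$$

Let $\Gamma\subseteq\operatorname{Gal}_K$ be the subgroup acting trivially on $F$. It has index at most 2, so it maps onto $S$. By Skolem–Noether, each $\sigma\in\Gamma$ acts on $\operatorname{End}^0(X)$ as conjugation by some unit $w_\sigma$. Its action $\rho_\ell(\sigma)$ on $V_\ell X$ then differs from $w_\sigma$ by a central element. Hence
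$$\rho_\ell([\sigma,\tau])=[w_\sigma,w_\tau]\qquad\text{for all }\sigma,\tau\in\Gamma\text{ and all }\ell.$$
So $[w_\sigma,w_\tau]$ preserves every Tate module and every Weil pairing. It is therefore an automorphism of the principally polarized jacobian.

By Torelli's theorem for hyperelliptic curves, this automorphism comes from an automorphism of the curve. That in turn induces a Möbius transformation permuting the roots of $f$. Comparing the actions on $X[2]$ shows that the permutation is the one induced by $[\sigma,\tau]$.

Commutators generate $S$, so $S$ embeds in $\mathrm{PGL}_2(\overline K)$. In characteristic zero the only finite nonabelian simple subgroup of this group is $A_5$. This is a contradiction. ∎

## 7. Proof of Theorem C

**Affine groups of odd degree $p^d$.** Let $L=\mathbf F_p(t_0,\dots,t_d)$ and
$$f=\prod_{c\in\mathbf F_p^d}(x-t_0-c_1t_1-\dots-c_dt_d).$$
The group $\mathrm{AGL}_d(p)$ acts on $L$ by linear substitutions and permutes the roots naturally. Over $K=L^G$ we have $\operatorname{Gal}(f)=G$. The curve has the geometric automorphism $x\mapsto x+t_1$ of order $p$, so $\operatorname{End}(J_f)\ne\mathbf Z$.

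**Case (E2).** Let $L=\mathbf F_q(t_1,\dots,t_4)$, and let $f$ be monic with roots $(t_1u+t_2v)/(t_3u+t_4v)$ for $(u:v)\in\mathbf P^1(\mathbf F_q)$. The group $\Gamma\mathrm L_2(q)$ acts on $L$ and permutes the roots through $\mathrm{P\Gamma L}_2(q)$. Let $K$ be the fixed field of the preimage of $G$. Then $\operatorname{Gal}(f)=G$. Geometrically the curve is $y^2=x^q-x$, which again has an automorphism of odd order $p$.

**The remaining groups.** Each of them preserves a nonconstant two-graph. For (E3) and (E4) these are Taylor's doubly transitive two-graphs [T1, T2].

Suppose instead that $G$ is not doubly transitive. If it were transitive on unordered pairs, it would have odd order. It would then be solvable, hence affine of odd degree, a case already treated. So $G$ preserves a graph that is neither empty nor complete. By primitivity, neither this graph nor its complement is complete bipartite. The parity of the number of edges in a triple is therefore a nonconstant invariant two-graph.

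Every two-graph arises in this way from some graph. The adjacency matrix of that graph defines an alternating form $b$ on the even-weight vectors. This form depends only on the two-graph, so it is $G$-invariant.

By primitivity, the even-weight vectors carry no nonzero invariant linear functional. So $b$ descends to $V$. Write $b(v,w)=\langle\varepsilon v,w\rangle$. Then $\varepsilon$ is nonscalar and self-adjoint, and it commutes with $G$. For each $\eta\in\mathbf F_2[\varepsilon]$, the function $\langle\eta v,v\rangle$ is linear and invariant, hence zero.

*Claim.* There are a unimodular symplectic $\mathbf Z$-lattice $R$ with $R/2R\cong V$ and a nonscalar self-adjoint $u\in\operatorname{End}(R)$, diagonalizable over $\mathbf R$, such that every element of $G$ lifts to the centralizer of $u$ in $\mathrm{Sp}(R)$.

We use the surjectivity of $\mathrm{Sp}_{2m}(\mathbf Z)\to\mathrm{Sp}_{2m}(\mathbf F_2)$. At least one of three cases occurs.

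1. *$\mathbf F_2[\varepsilon]$ contains a nontrivial idempotent.* Then $G$ preserves both summands of an orthogonal decomposition of $V$. Lift the decomposition, and let $u$ be a projector.

2. *$\mathbf F_2[\varepsilon]$ is a field of degree $e>1$.* Then $\langle\,,\rangle$ is the trace of a $G$-invariant $\mathbf F_{2^e}$-symplectic form. Choose a totally real field of degree $e$ in which 2 is inert, with ring of integers $\mathcal O$ and different $\mathfrak d$. Take $R=(\mathcal O\oplus\mathfrak d^{-1})^{g/e}$ with the trace of the standard symplectic form, and take $u\in\mathcal O\setminus\mathbf Z$. The lifts exist by strong approximation.

3. *$\mathbf F_2[\varepsilon]$ contains $\eta\ne0$ with $\eta^2=0$.* Then $G$ preserves the totally isotropic subspace $Y=\eta V$, together with the symplectic form $[\eta v,\eta w]=\langle\eta v,w\rangle$ on it. Take $R=R_1\perp R_1\perp R_0$ with $\operatorname{rank}R_1=\dim Y$, and put $u(x,y,z)=(y,x,-z)$. By Witt's theorem we may identify $Y$ with $\{(x,x,0)\}$ modulo 2, carrying the form of $R_1$.

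   The diagonal copy of $\mathrm{Sp}(R_1)$ commutes with $u$ and induces all of $\mathrm{Sp}(Y)$. The pointwise stabilizer of $Y$ in $\mathrm{Sp}(V)$ is generated by the transvections $\tau_v$ with $v\in Y^\perp$. Indeed, these induce all of $\mathrm{Sp}(Y^\perp/Y)$; the products $\tau_v\tau_{v+y}$ with $y\in Y$ generate the next layer $\operatorname{Hom}(Y^\perp/Y,Y)$; and the $\tau_y$ generate the pointwise stabilizer of $Y^\perp$. Finally, each $v\in Y^\perp$ lifts to a vector $(x,-x,z)$ negated by $u$. The integral transvection along that vector commutes with $u$.

This proves the claim.

The complex structures on $R\otimes\mathbf R$ that are polarized by the form and commute with $u$ make up a product $\mathfrak H$ of Siegel spaces. Consider its image in the fine moduli space of principally polarized abelian varieties with symplectic level 4 structure. Let $\mathcal Z$ be the Zariski closure of this image over $\overline{\mathbf Q}$.

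The connected complex manifold $\mathfrak H$ is not a countable union of proper analytic subsets. So $\mathcal Z$ is irreducible, and some point of $\mathfrak H$ lies over its generic point. Hence the geometric generic fibre of the universal family over $\mathcal Z$ has the nonscalar endomorphism $u$.

Let $\Gamma\subset\mathrm{Sp}(R/4R)$ be the image of the group of all lifts of elements of $G$ that commute with $u$. It maps onto $G$. By change of level structure it acts on $\mathcal Z$ and on the polarized universal family. It acts faithfully on the field
$$L=\overline{\mathbf Q}(\mathcal Z)(t_\gamma:\gamma\in\Gamma),$$
where it permutes the variables regularly. By Galois descent, the generic fibre over $L$ descends to a principally polarized abelian variety $X$ over $L^\Gamma$, whose Galois image on $X[4]$ is $\Gamma$. Thus $X$ has type $G$, and $\operatorname{End}(X)\ne\mathbf Z$. ∎

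## References

- [At] J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
- [BHR] J. Bray, D. Holt, C. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge, 2013.
- [C] P. Cameron, *Permutation Groups*, Cambridge, 1999.
- [EZ] A. Elkin, Yu. Zarhin, Endomorphism algebras of hyperelliptic jacobians and finite projective lines, arXiv:math/0508120.
- [FT] W. Feit, J. Tits, Projective representations of minimum degree of group extensions, *Canad. J. Math.* 30 (1978).
- [G] P. Goodman, Restrictions on endomorphism rings of jacobians and their minimal fields of definition, arXiv:1901.05730.
- [J] C. Jansen, The minimal degrees of faithful representations of the sporadic simple groups and their covering groups, *LMS J. Comput. Math.* 8 (2005).
- [K] M. Klemm, Über die Reduktion von Permutationsmoduln, *Math. Z.* 143 (1975).
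- [KL] P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge, 1990.
- [L] M. Liebeck, The affine permutation groups of rank three, *Proc. London Math. Soc.* 54 (1987).
- [MZ] G. Malle, A. Zalesskii, Prime power degree representations of quasi-simple groups, *Arch. Math.* 77 (2001).
- [S] G. Seitz, Flag-transitive subgroups of Chevalley groups, *Ann. of Math.* 97 (1973).
- [T1] D. Taylor, Regular 2-graphs, *Proc. London Math. Soc.* 35 (1977).
- [T2] D. Taylor, Two-graphs and doubly transitive groups, *J. Combin. Theory Ser. A* 61 (1992).
- [TZ] P. H. Tiep, A. Zalesskii, Minimal characters of the finite classical groups, *Comm. Algebra* 24 (1996).
- [Z1] Yu. Zarhin, Hyperelliptic jacobians without complex multiplication, *Math. Res. Lett.* 7 (2000).
- [Z2] Yu. Zarhin, Hyperelliptic jacobians and modular representations, arXiv:math/0003002.
- [Z3] Yu. Zarhin, Hyperelliptic jacobians without complex multiplication, doubly transitive permutation groups and projective representations, arXiv:math/0201185.
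- [Z4] Yu. Zarhin, Hyperelliptic jacobians and simple groups $U_3(2^m)$, *Proc. Amer. Math. Soc.* 131 (2003).
- [Z5] Yu. Zarhin, Hyperelliptic jacobians without complex multiplication and Steinberg representations in positive characteristic, arXiv:math/0301177.
- [Z6] Yu. Zarhin, Non-supersingular hyperelliptic jacobians, arXiv:math/0311137.
- [Z7] Yu. Zarhin, Homomorphisms of abelian varieties, *Sémin. Congr.* 11 (2005), 189–215.
- [Z8] Yu. Zarhin, Hyperelliptic jacobians and projective linear Galois groups, arXiv:math/0009123.
- [Z9] Yu. Zarhin, Endomorphism algebras of abelian varieties with special reference to superelliptic jacobians, arXiv:1706.00110.
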